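\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\title{The Minkowski problem for closed positive currents and complex Monge-Amp\`ere equations with prescribed loss of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Minkowski problem for closed positive $(1,1)$-currents with arbitrary singularities on a compact K\"ahler manifold. A monotone linear functional on such currents is a non-pluripolar mixed volume $V(\cdot,T,\dots,T)$, with $T$ of positive volume, exactly when it satisfies an isoperimetric inequality. The current $T$ is unique once its normalized Monge-Amp\`ere measure is chosen. This solves complex Monge-Amp\`ere equations in which the cohomology class and the singularity type are both unknown. As applications, we prescribe the loss of mass along infinitely many divisors, and we extend the duality between the pseudoeffective and movable cones to singularity types. In the toric case we recover Minkowski's theorem for convex bodies.
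\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$. In this paper we show that a singularity type on $X$ can be constructed from, and is determined by, its mixed volumes.

The model for this result comes from convex geometry. The Brunn-Minkowski inequality says that the volume of convex bodies is log-concave. Its companion is the existence theorem of Minkowski, Alexandrov and Fenchel-Jessen: a measure $\sigma$ on the unit sphere, which has barycenter $0$ and is not carried by a hyperplane, is the area measure of a convex body $P$, unique up to translation \cite[Chapter 8]{Sch}. In terms of support functions, $Q\mapsto\frac1n\int h_Q\,d\sigma$ is the mixed volume of $Q$ with $n-1$ copies of $P$. Firey used this to describe the monotone, translation invariant, additive functionals on convex bodies \cite{Fi76}.

Darvas, Di Nezza and Lu \cite{DDL21} solved the complex Monge-Amp\`ere equation in a prescribed model singularity type, and deduced that the volume of closed positive currents is log-concave. In their dictionary, model singularity types play the role of convex bodies and log-concavity is the Brunn-Minkowski inequality. We prove the counterpart of the existence theorem.

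\medskip\noindent\textbf{The Minkowski problem for currents.}
Let $\Z$ be the cone of all closed positive $(1,1)$-currents on $X$, in all cohomology classes. We write $S\preceq T$ if $S$ and $T$ are cohomologous and $S$ is more singular than $T$. Using the non-pluripolar product of \cite{BEGZ}, we set
\[
V(T_1,\dots,T_n):=\int_X\la T_1\wedge\dots\wedge T_n\ra,\qquad \Vol(T):=V(T,\dots,T),
\]
and we abbreviate $V(S,T,\dots,T)$ to $V(S,T^{n-1})$. We call a current \emph{diffuse} if it puts no mass on pluripolar sets. Mixed volumes depend only on the diffuse parts of the currents involved. A diffuse current can still be very singular, for instance it can have dense poles.

A map $\Lambda:\Z\to[0,\infty)$ is a \emph{monotone linear functional} if
\[
\Lambda(aS+bT)=a\Lambda(S)+b\Lambda(T)\ \ (a,b\geq0),\qquad S\preceq T\ \Longrightarrow\ \Lambda(S)\leq\Lambda(T).
\]
Its \emph{isoperimetric constant} is
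\[
c(\Lambda):=\inf\Big\{\Lambda(S)\,\Vol(S)^{-1/n}\ :\ S\in\Z,\ \Vol(S)>0\Big\}.
\]
If $\Vol(T)>0$, then $V(\cdot,T^{n-1})$ is such a functional, and log-concavity says that its isoperimetric constant is positive. Our main result is the converse.

\begin{thmA}
For a monotone linear functional $\Lambda$ the following are equivalent:\\
(i) $c(\Lambda)>0$.\\
(ii) There is a diffuse $T\in\Z$ with $\Vol(T)>0$ such that
\begin{equation}\label{eq:mink}
V(S,T^{n-1})=\Lambda(S)\quad\text{for every diffuse }S\in\Z.
\end{equation}
In this case $\Vol(T)=c(\Lambda)^{\frac n{n-1}}$, and $\Lambda$ determines the cohomology class and the model singularity type of $T$. Moreover, for every non-pluripolar probability measure $\mu$ there is exactly one $T$ as in (ii) with
\begin{equation}\label{eq:MA}
\la T^n\ra=\Vol(T)\,\mu.
\end{equation}
\end{thmA}

\begin{remark*}
We assume no continuity of $\Lambda$. This matters, since non-pluripolar masses are not weakly continuous, and $\Lambda$ may detect singularities that have no Lelong numbers. The restriction to diffuse $S$ in \eqref{eq:mink} is needed: the functional $\int_XS\wedge\omega^{n-1}$ is positive on divisors, where all mixed volumes vanish.
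\end{remark*}

\medskip\noindent\textbf{Prescribing the loss of mass.}
In \cite{DDL21} the singularity type is part of the data, like a Dirichlet condition at the poles. The system \eqref{eq:mink}--\eqref{eq:MA} is the corresponding Neumann problem. We illustrate this with divisorial data.

For a prime divisor $E$ on a modification of $X$, let $\nu_E(S)$ be the generic Lelong number of the pullback of $S$ along $E$. All modifications below are K\"ahler manifolds.

\begin{thmB}
Let $(E_i)$ be a finite or countable family of exceptional prime divisors over $X$, let $c_i>0$, and let $\gamma\in H^{n-1,n-1}(X,\R)$. Suppose that for some $c>0$
\begin{equation}\label{eq:iso}
\Lambda(S):=\gamma\cdot\{S\}-\sum_ic_i\nu_{E_i}(S)\ \geq\ c\,\Vol(S)^{1/n},\qquad S\in\Z.
\end{equation}
Then \eqref{eq:mink}--\eqref{eq:MA} has a unique diffuse solution $T$ of positive volume, and:\\
(i) $\la T^{n-1}\ra$ has cohomology class $\gamma$.\\
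(ii) For every modification $\pi:Y\to X$ and every $\pi$-exceptional prime divisor $F$,
\[
\{\la(\pi^*T)^{n-1}\ra\}\cdot\{F\}=\sum_ic_i\,\ord_{E_i}(F).
\]
(iii) The model singularity type of $T$ is the least singular type in $\{T\}$ whose Lelong number along each $E_i$ is at least $\nu_{E_i}(T)$.\\
If $\sum_ic_i\nu_{E_i}$ is finite on $\Z$, then \eqref{eq:iso} holds for $\gamma=t\{\omega\}^{n-1}$ and all large $t$.
\end{thmB}

Thus the solution behaves like a polytope whose facets are the $E_i$ and have areas $c_i$. Theorem A also produces Blaschke sums of currents, and it represents strictly positive diffuse currents of bidimension $(1,1)$ as $(n-1)$-th powers (Corollary \ref{cor:ex}).

\medskip\noindent\textbf{Duality for singularity types.}
Our last theorem says that mixed volumes detect when one current fits inside another. We write $\widehat T$ for the model current attached to $T$ (see Section \ref{sec:prelim}).

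\begin{thmC}
Let $S,T\in\Z$, with $S$ diffuse and $\Vol(T)>0$. Then $S+N\preceq\widehat T$ for some $N\in\Z$ if and only if
\[
V(S,K^{n-1})\leq V(T,K^{n-1})\quad\text{for all }K\in\Z.
\]
\end{thmC}

For K\"ahler forms $S,T$, this tests the pseudoeffectivity of $\{T\}-\{S\}$ against movable classes, as in \cite{BDPP,WN19b,To26}. For cohomologous $S,T$, it is a numerical criterion for $S\preceq\widehat T$.

\medskip\noindent\textbf{Relation with earlier work.}
For cohomology classes on projective manifolds, the analog of Minkowski's theorem is due to Lehmann and Xiao \cite{LX17,LX19}: a class in the interior of the movable cone of curves is the positive power $\la L^{n-1}\ra$ of a unique big and movable class $L$. Dang and Favre \cite{DF22} showed that a big and basepoint free curve class is a power of a nef b-divisor. These are the closest results we know. They see a current only through its class and its Lelong numbers on modifications, and these data do not determine non-pluripolar masses \cite{DX22}.

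Our proof follows Alexandrov's variational method, with two additions. The first is a way to subtract one singular current from another with a sharp bound on the volume (Theorem \ref{thm:sub}). For K\"ahler forms this is the transcendental Morse inequality, proved by Witt Nystr\"om on projective manifolds \cite{WN19b} and by Tosatti in general \cite{To26}. We use the Cauchy-Schwarz argument of Chiose \cite{Ch16} and Popovici \cite{Po16}, together with Tosatti's idea of keeping the volume apart from the subtracted current. His current supported on a null set is not available here. Instead we concentrate the volume, and apply the Hahn-Banach theorem inside a singularity type.

The second addition replaces Blaschke's selection theorem. We show that almost extremal currents almost fit inside one another (Proposition \ref{prop:stab}), in the spirit of Diskant's inequality and its use in \cite{BFJ09}.

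We note the limits of these results. They rely on the main theorems of \cite{DDL21}. They give no regularity for $T$ beyond what is known in a fixed model type. They also use the K\"ahler condition throughout, and do not settle the conjectures of Boucksom and Demailly-P\u aun on volumes on non-K\"ahler manifolds (see \cite{BGL}).

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects the facts we use. The subtraction theorem is proved in Section \ref{sec:sub}, and Theorem A in Section \ref{sec:mink}. Section \ref{sec:app} contains Theorems B and C, and Section \ref{sec:convex} treats convex bodies.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed volumes and model currents}

We put $dd^c=\frac i\pi\partial\bar\partial$ and $|T|:=\Vol(T)^{1/n}$. Write $T\in\Z$ as $\theta+dd^cu$, where $\theta$ is the $\omega$-harmonic form in $\{T\}$ and $u\in\PSH(X,\theta)$. Then $S\preceq T$ means that the two forms $\theta$ agree and that the potential of $S$ is at most $u+C$. This relation is transitive and compatible with sums. Set
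\[
P[u]:=\big(\sup\{w\in\PSH(X,\theta):\ w\leq0,\ w\leq u+O(1)\}\big)^*,\qquad \widehat T:=\theta+dd^cP[u].
\]
The \emph{model singularity type} of $T$ is the singularity type of $\widehat T$.

Non-pluripolar products are closed, symmetric, multilinear and local in the plurifine topology, and they do not charge pluripolar sets \cite[Section 1]{BEGZ}. We use the following known results.

\begin{theorem}\label{thm:known}
(a) If $S_j\preceq T_j$ for all $j$, then $V(S_1,\dots,S_n)\leq V(T_1,\dots,T_n)$ \cite{WN19a}, \cite[Theorem 1.1]{DDL18}.\\
(b) $V(T_1,\dots,T_n)\geq|T_1|\cdots|T_n|$ \cite[Theorem 6.1]{DDL21}.\\
Suppose now that $T=\theta+dd^cu$ has positive volume, and let $\phi=P[u]$.\\
(c) We have $P[\phi]=\phi$ and $\Vol(\widehat T)=\Vol(T)$. If $T'\preceq\widehat T$ has the same volume, then $\widehat{T'}=\widehat T$ \cite[Theorems 1.3, 2.3 and 3.12]{DDL18}.\\
(d) If $m$ is a non-pluripolar positive measure of mass $\Vol(T)$, there is exactly one $T'\preceq\widehat T$ with $\la T'^n\ra=m$ \cite[Theorems 4.7 and 4.8]{DDL21}.\\
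(e) For every $b>1$ there is $w\in\PSH(X,\theta)$ with $w+(b-1)\phi\leq bu$ \cite[Lemma 4.3]{DDL5}.
\end{theorem}

Every $T\in\Z$ splits as $T=\la T\ra+N$, where $\la T\ra=\mathbf 1_{\{u>-\infty\}}T$ is diffuse and $N\in\Z$ is carried by a pluripolar set. We have $V(N,\omega^{n-1})=0$. For large $C$ the form $C\omega-\theta$ is positive, and
\begin{equation}\label{eq:unit}
T+(C\omega-\theta)\preceq C\omega.
\end{equation}
Applying this in each of the remaining slots and using (a), we see that $V(N,T_2,\dots,T_n)=0$ for all $T_j\in\Z$. So mixed volumes do not change when $T$ is replaced by $\la T\ra$. Note also that $T$ is diffuse if and only if $V(T,\omega^{n-1})=\int_XT\wedge\omega^{n-1}$.

\begin{lemma}\label{lem:model}
Let $T\in\Z$ have positive volume.\\
(i) For $0<t<1$ there is $N\in\Z$ with $(1-t)\widehat T+tN\preceq T$. Hence $\Lambda(\widehat T)=\Lambda(T)$ for every monotone linear functional $\Lambda$. In particular, replacing $T$ by $\widehat T$ does not change mixed volumes.\\
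(ii) The set $\{S\in\Z:S\preceq\widehat T\}$ is convex and weakly compact.\\
(iii) If $K,M\in\Z$ and $K+M\preceq T$, then $\widehat K+M\preceq\widehat T$.
\end{lemma}

\begin{proof}
For (i), take $b=1/t$ in Theorem \ref{thm:known}(e). We get $(1-t)\Lambda(\widehat T)\leq\Lambda(T)\leq\Lambda(\widehat T)$, and we let $t\to0$. Mixed volumes are monotone linear in each slot.

For (ii), let $\phi=P[u]$ and normalize the potential $w$ of $S$ by $\sup w=0$. Since $P[\phi]=\phi$, the condition $S\preceq\widehat T$ is equivalent to $w\leq\phi$. This condition is closed in $L^1$, and normalized potentials form a compact set. Convexity is clear.

For (iii), let $v\leq0$ be a potential of $M$. If $w$ is a candidate in the envelope defining $\widehat K$, then $w+v$ is a candidate in the envelope defining $\widehat T$. Now take the supremum over $w$.
\end{proof}

\subsection{Absolutely continuous parts}

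Let $T_\ac$ be the absolutely continuous part of $T$. It is a semipositive form with $L^1$ coefficients, and products of such forms are taken pointwise. The next lemma is standard (compare \cite{Bo02}).

\begin{lemma}\label{lem:ac}
Let $f\geq0$ be a bounded measurable function.\\
(i) $\la T_1\wedge\dots\wedge T_n\ra\geq(T_1)_\ac\wedge\dots\wedge(T_n)_\ac$.\\
(ii) If $\la T^n\ra\geq f\omega^n$, then $T_\ac^n\geq f\omega^n$ almost everywhere.\\
(iii) The set of $T\in\Z$ with $T_\ac^n\geq f\omega^n$ almost everywhere is convex and weakly closed.
\end{lemma}

\begin{proof}
We work in a chart. For (i), plurifine locality reduces the claim to bounded potentials. Mollify them. The products converge weakly and the complex Hessians converge almost everywhere to the $(T_j)_\ac$, so Fatou's lemma applies.

By the arithmetic-geometric mean inequality, $T_\ac^n\geq f\omega^n$ holds almost everywhere if and only if
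\[
T\wedge H^{n-1}\geq\big(f\omega^n/H^n\big)^{1/n}H^n
\]
as measures, for every positive $(1,1)$-form $H$ with constant coefficients. This proves (iii). If $\la T^n\ra\geq f\omega^n$, these inequalities follow from the mixed Monge-Amp\`ere inequality \cite[Proposition 1.11]{BEGZ}, which is a local statement. This proves (ii).
\end{proof}

\section{Subtracting a current}\label{sec:sub}

We first find a current in a given model type that dominates a given diffuse current, and that spends the rest of its volume where we choose.

\begin{prop}\label{prop:dom}
Let $S,T\in\Z$ with $S$ diffuse, and suppose that $0<p:=nV(S,T^{n-1})<\Vol(T)$. Let $f\geq0$ be a bounded measurable function with $\int_Xf\omega^n=\Vol(T)-p$. Then there is $R\in\Z$ such that
\[
R\preceq\widehat T,\qquad R\geq S,\qquad R_\ac^n\geq f\omega^n\ \text{almost everywhere}.
\]
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of $R\in\Z$ satisfying the first and third conditions. It is convex and weakly compact by Lemmas \ref{lem:model} and \ref{lem:ac}, and nonempty by Theorem \ref{thm:known}(d). We have to show that it meets the closed convex set of real $(1,1)$-currents that are $\geq S$. By the Hahn-Banach theorem, it suffices to prove that
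\begin{equation}\label{eq:HB}
\sigma:=\sup_{R\in\mathcal K}\int_XR\wedge\chi\ \geq\ \int_XS\wedge\chi
\end{equation}
for every smooth semipositive $(n-1,n-1)$-form $\chi$. We fix such a $\chi$, and we may assume that the right-hand side is positive.

\medskip\noindent\textbf{Step 1.} We construct elements $T_j$ of $\mathcal K$.

Write $S=\eta+dd^cv$. By Demailly's regularization theorem \cite{De92}, there are quasi-psh functions $v_j\searrow v$ with analytic singularities, smooth on $\{v_j>-\infty\}$, and numbers $\ve_j\searrow0$, such that
\[
S_j:=\eta+\ve_j\omega+dd^cv_j\geq0.
\]
We may assume that $v\leq v_j\leq0$. For $A>0$ put
\[
\rho:=\max(1+v/A,0),\qquad m_j:=\int_X\rho\,S_j\wedge\chi,\qquad m:=\int_X\rho\,S\wedge\chi.
\]
As $S$ is diffuse, $m\to\int_XS\wedge\chi$ when $A\to\infty$. Fix $A$ so large that $m>0$.

On $\{\rho>0\}$ we can replace $v_j$ and $v$ by $\max(v_j,-A)$ and $\max(v,-A)$. The function $\rho$ is bounded and quasi-continuous, so the Bedford-Taylor convergence theorem gives $m_j\to m$. We discard the finitely many $j$ with $m_j=0$.

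The measure $\rho\,S_j\wedge\chi$ has bounded density. By Theorem \ref{thm:known}(d) there is $T_j=\theta+dd^cu_j\preceq\widehat T$, with $\sup u_j=0$, such that
\[
\la T_j^n\ra=f\omega^n+\frac p{m_j}\,\rho\,S_j\wedge\chi.
\]
By Lemma \ref{lem:ac}(ii), $T_j\in\mathcal K$.

\medskip\noindent\textbf{Step 2.} We apply the Cauchy-Schwarz inequality.

At a point, semipositive $(1,1)$-forms $\alpha,\beta$ satisfy the following inequality between densities of top degree forms:
\[
(\alpha\wedge\chi)\,(n\alpha^{n-1}\wedge\beta)\geq\alpha^n\,(\beta\wedge\chi).
\]
Indeed, when $\alpha$ is the identity, this says that $\mathrm{tr}(Q)\,\mathrm{tr}(Q')\geq\mathrm{tr}(QQ')$ for semipositive Hermitian matrices. We take $\alpha=(T_j)_\ac$ and $\beta=S_j$. Lemma \ref{lem:ac}(ii) and $\rho\geq\rho^2$ give, almost everywhere,
\[
\big((T_j)_\ac\wedge\chi\big)\,\big(n(T_j)_\ac^{n-1}\wedge S_j\big)\geq\frac p{m_j}\,(\rho\,S_j\wedge\chi)^2.
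\]
For $B>0$ let $\rho_j:=\max(1+(u_j+v)/B,0)$, which takes values in $[0,1]$. Take square roots above, multiply by $\rho_j$ and integrate. With Lemma \ref{lem:ac}(i) we obtain
\begin{equation}\label{eq:CS}
\frac p{m_j}\Big(\int_X\rho_j\rho\,S_j\wedge\chi\Big)^2\leq\sigma\cdot n\int_X\rho_j\la T_j^{n-1}\wedge S_j\ra.
\end{equation}
The $u_j$ are normalized, and on $\{\rho>0\}$ the $v_j$ lie between $-A$ and $0$. The Chern-Levine-Nirenberg inequality therefore gives $\int_X|u_j+v|\,\rho\,S_j\wedge\chi\leq C_A$, with $C_A$ independent of $j$ and $B$. Hence
\begin{equation}\label{eq:left}
\int_X\rho_j\rho\,S_j\wedge\chi\geq m_j-C_A/B.
\end{equation}

\medskip\noindent\textbf{Step 3.} We claim that, for fixed $B$,
\begin{equation}\label{eq:right}
\limsup_{j\to\infty}\ n\int_X\rho_j\la T_j^{n-1}\wedge S_j\ra\leq p.
\end{equation}

Put $U_j=\max(u_j,-B)$, $W_j=\max(v_j,-B)$, $W=\max(v,-B)$ and $\Theta_j=(\theta+dd^cU_j)^{n-1}$. The functions $U_j,W_j,W,\rho_j$ are uniformly bounded and $C\omega$-psh, with $C$ independent of $j$. On the plurifine open set $\{\rho_j>0\}$ we have $U_j=u_j$, $W_j=v_j$ and $W=v$. By locality and integration by parts,
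\[
\int_X\rho_j\la T_j^{n-1}\wedge S_j\ra-\int_X\rho_j\la T_j^{n-1}\wedge S\ra
=\ve_j\int_X\rho_j\,\omega\wedge\Theta_j+\int_X(W_j-W)\,dd^c\rho_j\wedge\Theta_j.
\]
The total variations of $\omega\wedge\Theta_j$ and $dd^c\rho_j\wedge\Theta_j$ are dominated by a fixed multiple of the Monge-Amp\`ere capacity of $\omega$. Also $0\leq W_j-W\leq B$, and $W_j\to W$ in capacity because the sequence is decreasing. So the right-hand side tends to $0$. Finally,
\[
\int_X\rho_j\la T_j^{n-1}\wedge S\ra\leq V(S,T_j^{n-1})\leq V(S,\widehat T^{n-1})=p/n.
\]
This proves \eqref{eq:right}.

\medskip
For $B>C_A/m$, the estimates \eqref{eq:CS}--\eqref{eq:right} give $\sigma\geq(m-C_A/B)^2/m$. Letting $B\to\infty$ and then $A\to\infty$, we arrive at \eqref{eq:HB}.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $S,T\in\Z$ with $S$ diffuse and $\Vol(T)>nV(S,T^{n-1})$. For every $\ve>0$ there is $K\in\Z$ such that
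\[
K+S\preceq T,\qquad\Vol(K)\geq\Vol(T)-nV(S,T^{n-1})-\ve.
\]
\end{theorem}

\begin{proof}
Let $t>0$ be small and put $S_t=S/(1-t)$. Choose $C$ so that $\{(S_t)_\ac\leq C\omega\}$ has positive Lebesgue measure, and let $x_0$ be a density point of this set.

There is a K\"ahler form $\omega'\in\{\omega\}$ with $\omega'\geq Ct^{-2}\omega$ near $x_0$. Indeed, take $\omega'=\omega+a\,dd^c\big(\xi\log(\|z\|^2+r^2)\big)$, where $z$ are coordinates centered at $x_0$, $\xi$ is a cutoff function, $a>0$ is small and fixed, and $r$ is small enough. Thus $(S_t)_\ac\leq t^2\omega'$ on a Borel set $E$ of positive measure.

The current $S_t+t\omega'$ is diffuse, and
\[
a_t:=\Vol(T)-nV(S_t+t\omega',T^{n-1})=\Vol(T)-\frac n{1-t}V(S,T^{n-1})-ntV(\omega,T^{n-1})
\]
lies in $(0,\Vol(T))$ for small $t$. Apply Proposition \ref{prop:dom} to $S_t+t\omega'$ and $f=a_t\mathbf 1_E/\int_E\omega^n$. We get $R\preceq\widehat T$ with $R\geq S_t+t\omega'$ and $R_\ac^n\geq f\omega^n$.

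Then $K_0:=R-S_t$ belongs to $\Z$. Almost everywhere on $E$ we have $(S_t)_\ac\leq t^2\omega'\leq tR_\ac$, so that $(K_0)_\ac\geq(1-t)R_\ac$ there. By Lemma \ref{lem:ac}(i), $\Vol(K_0)\geq(1-t)^na_t$.

Take $N$ as in Lemma \ref{lem:model}(i), and put $K=(1-t)K_0+tN$. Then
\[
K+S=(1-t)R+tN\preceq T,\qquad\Vol(K)\geq(1-t)^{2n}a_t.
\]
It remains to choose $t$ small enough.
\end{proof}

\section{The Minkowski problem}\label{sec:mink}

In this section $\Lambda$ is a monotone linear functional. Since $\Lambda\geq0$, we have $\Lambda(\la S\ra)\leq\Lambda(S)$ for all $S\in\Z$.

\subsection{Almost extremal currents}

\begin{prop}\label{prop:stab}
For every $\delta\in(0,1)$ there is $\ve=\ve(n,\delta)\in(0,1)$ with the following property. Suppose that $c(\Lambda)\geq1$, that $S,T\in\Z$ with $S$ diffuse, and that
\[
\Lambda(S),\ \Lambda(T)\leq1,\qquad|S|,\ |T|\geq1-\ve.
\]
Then $(1-\delta)S+N\preceq T$ for some $N\in\Z$.
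\end{prop}

\begin{proof}
We subtract $S$ from $T$ in small steps. Let $\ell$ be a large integer, $\tau=(1-\delta)/\ell$ and $\lambda_i=1-i\tau$. We construct $K_0=T,K_1,\dots,K_\ell$ in $\Z$ with
\[
K_{i+1}+\tau S\preceq K_i.
\]
Since $\Lambda(S)\geq|S|\geq1-\ve$, such currents satisfy $|K_i|\leq\Lambda(K_i)\leq\lambda_i+\ve$. We keep track of
\[
d_i:=\lambda_i+\ve-|K_i|\geq0,\qquad d_0\leq2\ve.
\]
Below, $C$ denotes constants depending only on $n$ and $\delta$.

Suppose that $K_i$ has been constructed, with $i<\ell$ and $d_i\leq\delta/2$. Put $k=|K_i|\in[\delta/2,1]$ and $s=|S|\in[1-\ve,1]$. Expand $\Vol(K_i+S)$, and apply Theorem \ref{thm:known}(b) to all terms except the one that is linear in $S$. This gives
\[
(k+s)^n+n\big(V(S,K_i^{n-1})-k^{n-1}s\big)\leq\Vol(K_i+S)\leq\Lambda(K_i+S)^n\leq(k+s+d_i+\ve)^n.
\]
Consequently
\[
b:=V(S,K_i^{n-1})/k^{n-1}\leq1+C(d_i+\ve).
\]
In particular $b\leq C$. So if $\tau$ is small in terms of $n$ and $\delta$, Theorem \ref{thm:sub} applies to $\tau S$ and $K_i$. It provides $K_{i+1}$ with $K_{i+1}+\tau S\preceq K_i$ and
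\[
|K_{i+1}|^n\geq k^n-n\tau bk^{n-1}-\tau^2.
\]
Then $|K_{i+1}|\geq k-\tau b-C\tau^2$, and therefore
\[
d_{i+1}\leq d_i+\tau(b-1)+C\tau^2\leq d_i+C\tau(d_i+\ve+\tau).
\]
By induction,
\[
d_{i+1}+\ve+\tau\leq(1+C\tau)^{i+1}(3\ve+\tau)\leq e^C(3\ve+\tau).
\]
We choose $\ve$ and $\tau$ so that the last expression is at most $\delta/2$. Then the construction continues up to $i=\ell$, and $K_\ell+(1-\delta)S\preceq T$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:max}
If $c(\Lambda)=1$, there is a diffuse $T\in\Z$ with $\Lambda(T)=\Vol(T)=1$.
\end{prop}

\begin{proof}
Choose $T_j\in\Z$ with $\Lambda(T_j)=1$ and $|T_j|\to1$. After taking diffuse parts and rescaling, we may assume that the $T_j$ are diffuse. By Proposition \ref{prop:stab}, we can pass to a subsequence for which
\[
(1-2^{-j})T_{j+1}+N_j\preceq T_j,\qquad N_j\in\Z,\ j\geq1.
\]
Put $a_j=\prod_{i<j}(1-2^{-i})$ and $K_j=a_jT_j$. Then $a_j\searrow a>0$, $\Lambda(K_j)=a_j$ and $|K_j|\to a$. For $l>j$ we have
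\[
K_l+M_{j,l}\preceq K_j,\qquad M_{j,l}:=\sum_{j\leq i<l}a_iN_i.
\]
In particular the currents $K_l$ and $M_{j,l}$ have bounded masses, and $M_{j,l}$ increases to some $M_j\in\Z$ as $l\to\infty$.

A weak limit of the $K_l$ could lose volume, so we change representatives. By Theorem \ref{thm:known}(d) there is $K_l'\preceq\widehat K_l$ with
\[
\la(K'_l)^n\ra=\Vol(K_l)\,\omega^n\Big/\int_X\omega^n.
\]
Let $K$ be a weak cluster point of $(K_l')$. By Lemma \ref{lem:ac}, $K_\ac^n\geq a^n\omega^n/\int_X\omega^n$, hence $|K|\geq a$.

Lemma \ref{lem:model}(iii) gives $K_l'+M_{j,l}\preceq\widehat K_j$. By Lemma \ref{lem:model}(ii) we can pass to the limit in $l$, and we get $K+M_j\preceq\widehat K_j$. So by Lemma \ref{lem:model}(i),
\[
\Lambda(K)\leq\Lambda(\widehat K_j)=a_j\quad\text{for all }j.
\]
The current $T=\la K\ra/a$ now satisfies $\Lambda(T)\leq1\leq|T|$. Since $c(\Lambda)=1$, both inequalities are equalities.
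\end{proof}

\begin{proof}[Proof of the existence statements in Theorem A]
Assume (i). Multiplying $T$ by $r$ multiplies $V(\cdot,T^{n-1})$ by $r^{n-1}$, so we may suppose that $c(\Lambda)=1$. Let $T$ be given by Proposition \ref{prop:max}, and let $S$ be diffuse. For $t>0$,
\[
1+ntV(S,T^{n-1})\leq\Vol(T+tS)\leq(1+t\Lambda(S))^n.
\]
Letting $t\to0$ gives $V(S,T^{n-1})\leq\Lambda(S)$.

For small $t>0$, Theorem \ref{thm:sub} yields $K_t\in\Z$ with $K_t+tS\preceq T$ and
\[
1-ntV(S,T^{n-1})-t^2\leq\Vol(K_t)\leq\Lambda(K_t)^n\leq(1-t\Lambda(S))^n.
\]
Letting $t\to0$ gives the reverse inequality. This proves (ii).

Given $\mu$, Theorem \ref{thm:known}(c),(d) provide $T'$ with $\widehat{T'}=\widehat T$ and $\la T'^n\ra=\Vol(T)\mu$. By Lemma \ref{lem:model}(i), $T'$ and $T$ have the same mixed volumes, so $T'$ satisfies \eqref{eq:mink} and \eqref{eq:MA}. It is diffuse, because
\[
V(T',\omega^{n-1})=V(T,\omega^{n-1})=\int_XT\wedge\omega^{n-1}=\int_XT'\wedge\omega^{n-1}.\qedhere
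\]
\end{proof}

\subsection{Uniqueness}

\begin{proof}[End of the proof of Theorem A]
Let $T$ be as in (ii). For every $S\in\Z$, Theorem \ref{thm:known}(b) gives
\[
\Lambda(S)\geq\Lambda(\la S\ra)=V(S,T^{n-1})\geq|S|\,|T|^{n-1},
\]
with equality when $S=T$. Hence $c(\Lambda)=|T|^{n-1}$. This proves (i) and the formula for $\Vol(T)$.

Let $T_1,T_2$ be two currents as in (ii), and normalize so that $c(\Lambda)=1$. Then $\Lambda(T_i)=|T_i|=1$. For every $\delta\in(0,1)$, Proposition \ref{prop:stab} gives $N_\delta\in\Z$ with
\[
(1-\delta)T_2+N_\delta\preceq T_1.
\]
Thus $\{T_1\}-\{T_2\}$ is pseudoeffective. By symmetry so is its negative, and therefore $\{T_1\}=\{T_2\}$.

It follows that $\{N_\delta\}=\delta\{T_1\}$, so $N_\delta\to0$ weakly as $\delta\to0$. Lemma \ref{lem:model}(ii) gives $T_2\preceq\widehat T_1$, and then $\widehat T_2=\widehat T_1$ by Theorem \ref{thm:known}(c). If both currents satisfy \eqref{eq:MA}, they are equal by Theorem \ref{thm:known}(d).
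\end{proof}

\section{Applications}\label{sec:app}

\subsection{Prescribed loss of mass along divisors}

We recall some standard properties of $\nu_E$. It is linear, it increases when a current becomes more singular, and it is upper semicontinuous along weakly convergent sequences in a fixed class. On potentials, $\nu_E(\max(w,w'))=\min(\nu_E(w),\nu_E(w'))$.

\begin{proof}[Proof of Theorem B]
The functional $\Lambda$ in \eqref{eq:iso} is monotone linear and $c(\Lambda)>0$, so Theorem A gives existence and uniqueness. Taking K\"ahler forms for $S$ in \eqref{eq:mink} proves (i), since their classes span $H^{1,1}(X,\R)$.

For (ii), let $\Gamma=\{\la(\pi^*T)^{n-1}\ra\}$, so that $\pi_*\Gamma=\gamma$. If $\beta$ is a K\"ahler form on $Y$, then $S=\pi_*\beta$ is diffuse and $\pi^*S=\beta+[D]$ for an effective exceptional $\R$-divisor $D$. We have
\[
V(S,T^{n-1})=\{\beta\}\cdot\Gamma=\gamma\cdot\{S\}-\Gamma\cdot\{D\},\qquad\nu_{E_i}(S)=\ord_{E_i}(D).
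\]
So \eqref{eq:mink} reads $\Gamma\cdot\{D\}=\sum_ic_i\ord_{E_i}(D)$. Now replace $\beta$ by a K\"ahler form in $\{\beta\}-\ve\{F\}$, with $\ve>0$ small. The classes of the exceptional prime divisors are linearly independent, so $D$ is replaced by $D+\ve F$. Subtracting the two identities gives (ii).

For (iii), write $T=\theta+dd^cu$ with $u\leq0$, and let
\[
\mathcal F=\{w\in\PSH(X,\theta):\ w\leq0,\ \nu_{E_i}(w)\geq\nu_{E_i}(u)\text{ for all }i\}.
\]
This family is stable under maxima and $L^1$ limits. By Choquet's lemma it has a largest element $\phi$. It also contains $P[\phi]$, so $P[\phi]=\phi$.

Since $u\leq\phi$, the current $T_\phi=\theta+dd^c\phi$ has the same numbers $\nu_{E_i}$ as $T$. Hence $\Lambda(T_\phi)=\Lambda(T)$. As $T$ attains the infimum defining $c(\Lambda)$, this forces $\Vol(T_\phi)\leq\Vol(T)$. The two volumes are then equal by monotonicity, and Theorem \ref{thm:known}(c) gives $\widehat T=T_\phi$.

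Finally, suppose that $\nu=\sum_ic_i\nu_{E_i}$ is finite on $\Z$. Then $\nu(S)\leq C\int_XS\wedge\omega^{n-1}$ for some $C$. Otherwise there would be $S_j\in\Z$ of mass one with $\nu(S_j)\geq4^j$, and $\nu(\sum_j2^{-j}S_j)$ would be infinite. For $\gamma=t\{\omega\}^{n-1}$ with $t>C$ we get
\[
\Lambda(S)\geq(t-C)V(S,\omega^{n-1})\geq(t-C)|\omega|^{n-1}|S|.\qedhere
\]
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem C]
The inequalities are necessary, by monotonicity and Lemma \ref{lem:model}(i). Assume conversely that they hold.

For $A,B\in\Z$ write $A\trianglelefteq B$ if $A+N\preceq B$ for some $N\in\Z$. This relation is transitive and compatible with sums. In the real vector space $G=\Z-\Z$ consider the convex cone
\[
G_+=\{B-A:\ A\trianglelefteq B\}.
\]
It contains $\Z$, and by \eqref{eq:unit} the form $\omega$ is an algebraic interior point of it.

We claim that $T+\ve\omega-S\in G_+$ for every $\ve>0$. If not, the Hahn-Banach theorem gives a nonzero linear form $\Lambda_0$ on $G$, nonnegative on $G_+$, with $\Lambda_0(T+\ve\omega-S)\leq0$. We have $\Lambda_0(\omega)>0$, so $\Lambda_0(T)<\Lambda_0(S)$. For small $r>0$ the functional
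\[
\Lambda=\Lambda_0+rV(\cdot,\omega^{n-1})
\]
is monotone linear on $\Z$, has $c(\Lambda)>0$, and still satisfies $\Lambda(T)<\Lambda(S)$. Let $K$ be a current associated with $\Lambda$ by Theorem A. Then
\[
V(T,K^{n-1})=\Lambda(\la T\ra)\leq\Lambda(T)<\Lambda(S)=V(S,K^{n-1}),
\]
contrary to our assumption. This proves the claim.

So $T+\ve\omega-S=B-A$ with $A\trianglelefteq B$, whence $S+A\trianglelefteq T+\ve\omega+A$. Iterating, we get $jS+A\trianglelefteq j(T+\ve\omega)+A$ for all $j\geq1$. For large $j$, \eqref{eq:unit} gives $A/j\trianglelefteq\ve\omega$. Therefore $S\trianglelefteq T+2\ve\omega$.

By Theorem \ref{thm:sub}, $\omega\trianglelefteq CT$ for some $C$. Hence there are $N_\ve\in\Z$ with
\[
(1+2C\ve)^{-1}S+N_\ve\preceq T.
\]
The $N_\ve$ have bounded mass. We let $\ve\to0$ along a subsequence and conclude by Lemma \ref{lem:model}(ii).
\end{proof}

\subsection{Mixed currents, Blaschke sums and currents of bidimension $(1,1)$}

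Let $R$ be a closed positive current of bidimension $(1,1)$ that does not charge pluripolar sets. If $S=dd^cv$ locally, Vu's relative non-pluripolar product is
\[
\la S\,\dot\wedge\,R\ra=\lim_{k\to\infty}\mathbf 1_{\{v>-k\}}\,dd^c\max(v,-k)\wedge R.
\]
Its total mass is a monotone linear functional of $S$ \cite{Vu21}.

\begin{coro}\label{cor:ex}
(i) If $T_1,\dots,T_{n-1}\in\Z$ have positive volume, there is $T\in\Z$ with
\[
V(\cdot,T^{n-1})=V(\cdot,T_1,\dots,T_{n-1}),\qquad|T|^{n-1}\geq|T_1|\cdots|T_{n-1}|.
\]
(ii) If $T_1,T_2\in\Z$ have positive volume, there is $T\in\Z$ with
\[
V(\cdot,T^{n-1})=V(\cdot,T_1^{n-1})+V(\cdot,T_2^{n-1}),\qquad|T|^{n-1}\geq|T_1|^{n-1}+|T_2|^{n-1}.
\]
(iii) If $R$ is as above and $R\geq\ve\omega^{n-1}$ for some $\ve>0$, there is $T\in\Z$ with
\[
V(S,T^{n-1})=\int_X\la S\,\dot\wedge\,R\ra\quad\text{for all diffuse }S\in\Z.
\]
In each case $T$ can be chosen diffuse, and its class and model singularity type are then unique.
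\end{coro}

\begin{proof}
Apply Theorem A, recalling that $|T|^{n-1}=c(\Lambda)$. In (i) and (ii), Theorem \ref{thm:known}(b) gives the stated lower bounds for $c(\Lambda)$. There both functionals depend only on diffuse parts, so they agree on all of $\Z$. In (iii), the product is additive in $R$, so $\Lambda\geq\ve V(\cdot,\omega^{n-1})$ and $c(\Lambda)>0$.
\end{proof}

The current in (ii) is the analog of the Blaschke sum of two convex bodies, and the inequality there is the analog of the Kneser-S\"uss inequality.

\section{Relation to convex geometry}\label{sec:convex}

We check that Theorem A contains the classical existence theorem. Let $X=\mathbb{CP}^n$ and $L(z)=(\log|z_1|,\dots,\log|z_n|)$.

On $\mathbb C^n$, a current $S\in\Z$ of degree $r$ equals $dd^c\psi$ for a psh function $\psi\leq r\log^+\|z\|+O(1)$, unique up to a constant. Let $g(x)$ and $\tilde g(x)$ be the mean and the maximum of $\psi$ on the torus $L^{-1}(x)$. Both are convex and Lipschitz. Hence
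\[
h_S(\xi):=\lim_{t\to\infty}g(t\xi)/t
\]
is the support function of a compact convex set $P_S$. It depends linearly on $S$, and $S\preceq T$ implies $h_S\leq h_T$.

The functions $\psi(e^{x_1}z_1,\dots,e^{x_n}z_n)-\tilde g(x)$, for $x\in\R^n$, are locally uniformly bounded above on $(\mathbb C^*)^n$ and have maximum $0$ on the unit torus. By Hartogs' lemma they are bounded in $L^1_{\rm loc}$, which gives $\tilde g\leq g+O(1)$. So $\psi\leq h_S\circ L+O(1)$. By monotonicity and the toric volume formula \cite[Section 7]{DDL21},
\[
\Vol(S)\leq n!\,\mathrm{vol}(P_S),
\]
with equality when $S$ is $(S^1)^n$-invariant.

Let $\sigma$ be a positive measure on the unit sphere, with barycenter $0$ and not carried by a hyperplane. Put $\Lambda(S)=\int h_S\,d\sigma$. This is a monotone linear functional, and $\Lambda(S)\geq c\,\mathrm{diam}(P_S)$ for some $c>0$. Therefore $c(\Lambda)>0$.

Apply Theorem A with an invariant volume form $\mu$. By uniqueness, the solution $T$ is invariant. Up to translation, every convex body $Q$ equals $P_S$ for an invariant $S$. The difference $S-\la S\ra$ is a combination of coordinate hyperplanes, whose bodies are points, so $\Lambda(S)=\Lambda(\la S\ra)$. Polarizing the volume formula, \eqref{eq:mink} becomes
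\[
\int h_Q\,d\sigma=n!\,\mathrm{MV}(Q,P_T,\dots,P_T)=(n-1)!\int h_Q\,d\sigma_{P_T},
\]
where $\mathrm{MV}$ is the mixed volume of convex bodies and $\sigma_{P_T}$ is the area measure of $P_T$. Differences of support functions are dense in the continuous functions on the sphere. Hence $\sigma=(n-1)!\,\sigma_{P_T}$, and a dilate of $P_T$ has area measure $\sigma$.

\begin{thebibliography}{DDL21b}\footnotesize
\bibitem[Bo02]{Bo02} S. Boucksom, On the volume of a line bundle, Internat. J. Math. 13 (2002).
\bibitem[BDPP13]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).
\bibitem[BEGZ10]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge-Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010).
\bibitem[BFJ09]{BFJ09} S. Boucksom, C. Favre, M. Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. 18 (2009).
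\bibitem[BGL24]{BGL} S. Boucksom, V. Guedj, C. H. Lu, Volumes of Bott-Chern classes, arXiv:2406.01090.
\bibitem[Ch16]{Ch16} I. Chiose, The K\"ahler rank of compact complex manifolds, J. Geom. Anal. 26 (2016).
\bibitem[DF22]{DF22} N.-B. Dang, C. Favre, Intersection theory of nef b-divisor classes, Compos. Math. 158 (2022).
\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza, C. H. Lu, Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity, Anal. PDE 11 (2018).
\bibitem[DDL21a]{DDL21} T. Darvas, E. Di Nezza, C. H. Lu, Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity, Math. Ann. 379 (2021).
\bibitem[DDL21b]{DDL5} T. Darvas, E. Di Nezza, C. H. Lu, The metric geometry of singularity types, J. Reine Angew. Math. 771 (2021).
\bibitem[DX22]{DX22} T. Darvas, M. Xia, The closures of test configurations and algebraic singularity types, Adv. Math. 397 (2022).
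\bibitem[De92]{De92} J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992).
\bibitem[Fi76]{Fi76} W. J. Firey, A functional characterization of certain mixed volumes, Israel J. Math. 24 (1976).
\bibitem[LX17]{LX17} B. Lehmann, J. Xiao, Correspondences between convex geometry and complex geometry, \'Epijournal G\'eom. Alg\'ebrique 1 (2017).
\bibitem[LX19]{LX19} B. Lehmann, J. Xiao, Positivity functions for curves on algebraic varieties, Algebra Number Theory 13 (2019).
\bibitem[Po16]{Po16} D. Popovici, Sufficient bigness criterion for differences of two nef classes, Math. Ann. 364 (2016).
\bibitem[Sch14]{Sch} R. Schneider, Convex bodies: the Brunn-Minkowski theory, second edition, Cambridge University Press, 2014.
\bibitem[To26]{To26} V. Tosatti, Transcendental Morse inequality on K\"ahler manifolds, arXiv:2608.30153.
\bibitem[Vu21]{Vu21} D.-V. Vu, Relative non-pluripolar product of currents, Ann. Global Anal. Geom. 60 (2021).
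\bibitem[WN19a]{WN19a} D. Witt Nystr\"om, Monotonicity of non-pluripolar Monge-Amp\`ere masses, Indiana Univ. Math. J. 68 (2019).
\bibitem[WN19b]{WN19b} D. Witt Nystr\"om, Duality between the pseudoeffective and the movable cone on a projective manifold, with an appendix by S. Boucksom, J. Amer. Math. Soc. 32 (2019).
\end{thebibliography}

\end{document}
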